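\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\setof}[2]{\{#1\,|\,#2\}}
\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}

\title{A short proof of the half-isomorphism theorem for Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20N05}
\keywords{Moufang loop, half-isomorphism, nucleus}

\begin{document}

\begin{abstract}
Kinyon, Stuhl and Vojt\v{e}chovsk\'{y} showed that a half-isomorphism $Q\to Q'$ of Moufang loops preserves all products or reverses all products, provided that each element of $Q$ is a square modulo the nucleus. We give a short proof that assumes nothing beyond the diassociativity of Moufang loops, not even the case of groups. The proof requires only that $Q$ be generated by its squares and its nucleus.
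\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ carrying a multiplication that has a neutral element $1$ and whose translations $x\mapsto ax$ and $x\mapsto xa$ are all bijective. Juxtaposition binds more tightly than the dot, so $x\cdot yz$ means $x(yz)$. The \emph{nucleus} $N(Q)$ consists of those $a\in Q$ for which
\[
a\cdot xy = ax\cdot y,\qquad x\cdot ay = xa\cdot y,\qquad x\cdot ya = xy\cdot a
\]
whenever $x$, $y\in Q$. A loop is \emph{Moufang} if it satisfies the identity
\begin{equation}\label{eqn:Moufang}
    xy\cdot zx = x(yz\cdot x)\,.
\end{equation}
Moufang loops are \emph{diassociative}, that is, any two elements lie in a subgroup \cite{Moufang}, and the nucleus of a Moufang loop is a normal subloop; see \cite[Chapter VII]{Bruck} for both facts. We use diassociativity freely and omit the parentheses that it makes redundant.

A bijection $\varphi:Q\to Q'$ between loops is a \emph{half-isomorphism} if
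\[
\varphi(xy)\in\{\varphi x\cdot\varphi y,\ \varphi y\cdot\varphi x\}\qquad\text{for all } x,\,y\in Q\,.
\]
Isomorphisms and anti-isomorphisms are the obvious examples, and all others are called \emph{proper}. The subject begins with a theorem of Scott.

\begin{proposition}[\cite{Scott}, Theorem 1]\label{prp:scott}
There are no proper half-isomorphisms between groups.
\end{proposition}

Gagola and Giuliani carried this over to Moufang loops of odd order \cite{GG1} and found that it can fail in even order \cite{GG2}. Grishkov, Giuliani, Rasskazova and Sabinina ruled out proper half-isomorphisms of a finite automorphic Moufang loop onto itself \cite{GGRS}. Kinyon, Stuhl and Vojt\v{e}chovsk\'{y} then unified the three positive results.

\begin{theorem}[\cite{KSV}, Theorem 1.4]\label{thm:ksv}
If $Q$ is a Moufang loop and every element of $Q/N(Q)$ is a square, then there is no proper half-isomorphism from $Q$ onto a Moufang loop.
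\end{theorem}

Later work has dealt with Chein loops \cite{Anjos1}, code loops \cite{BGPR} and automorphic loops \cite{GA}, among others, but we know of no second proof of Theorem \ref{thm:ksv}. The purpose of this note is to give a simpler one. It yields the following statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $\varphi:Q\to Q'$ be a half-isomorphism of Moufang loops, and let $S$ be the subloop of $Q$ generated by $N(Q)$ and all squares. Then either $\varphi(sx)=\varphi s\cdot\varphi x$ for all $s\in S$, $x\in Q$, or $\varphi(sx)=\varphi x\cdot\varphi s$ for all $s\in S$, $x\in Q$.
\end{theorem}

Under the hypothesis of Theorem \ref{thm:ksv}, each element of $Q$ has the form $d^2n$ with $d\in Q$ and $n\in N(Q)$. Hence $S=Q$, and Theorem \ref{thm:ksv} follows. So does Proposition \ref{prp:scott}, which we do not assume.

\medskip

Here is the idea. Suppose that $a$ commutes with neither $b$ nor $c$, and that $\varphi$ preserves the products $ab$ and $bc$ but reverses $ac$. One application of the Moufang identity to each loop gives
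\[
a\inv ba=c\inv bc\,,
\]
and the right side does not involve $a$. If $a=d^2$, the same equation holds with $d$ in place of $a$. Then $d$ and $d^2$ conjugate $b$ in the same way, so they commute with $b$, which is absurd. The equation excludes $a\in N(Q)$ just as quickly. It remains to see that the elements which cannot play the role of $a$ form a subloop.

Several ingredients come from \cite{Scott} and \cite{KSV}. They are credited as they appear, and Section \ref{sec:remarks} compares the proof with that of \cite{KSV}.

\section{Direct and Reversed Pairs}

Fix a half-isomorphism $\varphi:Q\to Q'$ of Moufang loops. As in \cite[\S4]{Anjos2}, we move the multiplication of $Q'$ to $Q$ by setting $x\circ y=\varphi\inv(\varphi x\cdot\varphi y)$. Then $(Q,\circ)$ is a Moufang loop. Call a pair $(x,y)$
\[
\text{\emph{direct} if } xy=x\circ y\,,\qquad\qquad \text{\emph{reversed} if } xy=y\circ x\,.
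\]
Every pair is direct or reversed. Applying this to $(x,x)$, $(1,1)$ and $(x,x\inv)$, we see that the two operations have the same squares, the same neutral element and the same inverses.

The opposite of $\circ$ is again a Moufang loop operation. Replacing $\circ$ by its opposite, while keeping the original multiplication, interchanges ``direct'' and ``reversed''. We refer to this symmetry as \emph{duality}.

The first lemma is known \cite[Lemma 2.1, Corollary 2.3]{KSV}. The argument for (i) is essentially Scott's. For (ii) we use an identity familiar from Jordan homomorphisms of rings \cite{JR}.

\begin{lemma}\label{lem:jordan}
For all $x$, $y\in Q$:
\begin{enumerate}
\item[(i)] $\{xy,\,yx\}=\{x\circ y,\,y\circ x\}$,
\item[(ii)] $xyx=x\circ y\circ x$.
\end{enumerate}
In particular, $(x,y)$ is both direct and reversed if and only if $xy=yx$.
\end{lemma}
\begin{proof}
(i) This is clear if $xy\ne yx$. By duality we may therefore assume $xy=yx=x\circ y$. The element $z=x^2\cdot y=x\cdot xy$ lies in both $\{x\circ x\circ y,\ y\circ x\circ x\}$ and $\{x\circ x\circ y,\ x\circ y\circ x\}$. So either $y\circ x\circ x=x\circ y\circ x$, or else $z=x\circ x\circ y$ and
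\[
x\circ y\circ x\circ y=(xy)^2=zy\in\{x\circ x\circ y\circ y,\ y\circ x\circ x\circ y\}\,.
\]
In every case, cancellation gives $x\circ y=y\circ x$.

(ii) Extend both operations bilinearly to the free abelian group with basis $Q$. By (i), they define the same bilinear product $x*y=xy+yx=x\circ y+y\circ x$. Hence
\[
2\,xyx=x*(x*y)-x^2*y=2\,(x\circ y\circ x)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
If $(x,y)$ is direct, then so are $(y,x)$, $(x\inv,y)$, $(x,yx)$ and $(x^2,y)$. The same is true with ``reversed'' in place of ``direct''.
\end{lemma}
\begin{proof}
Lemma \ref{lem:jordan}(i) shows that being direct is a symmetric relation, so $yx=y\circ x$. By Lemma \ref{lem:jordan}(ii),
\[
x\inv y=x\inv(yx)x\inv=x\inv\circ(y\circ x)\circ x\inv=x\inv\circ y
\]
and $x\cdot yx=x\circ y\circ x=x\circ(yx)$. Then $(yx,x)$ is direct too, whence $yx^2=(yx)\circ x=y\circ x^2$. Duality gives the second statement.
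\end{proof}

The identity \eqref{eqn:Moufang} for both operations, together with Lemma \ref{lem:jordan}(ii), yields
\begin{equation}\label{eqn:both}
(x\circ y)\circ(z\circ x)=x\circ(y\circ z)\circ x=x(y\circ z)x=
\begin{cases}
xy\cdot zx&\text{if $(y,z)$ is direct,}\\
xz\cdot yx&\text{if $(y,z)$ is reversed.}
\end{cases}
\end{equation}

Following \cite{GGRS,GA}, we call $(a,b,c)$ a \emph{GG-triple} if $(a,b)$ is not reversed and $(a,c)$ is not direct. Equivalently, $(a,b)$ is direct, $(a,c)$ is reversed, and $a$ commutes with neither $b$ nor $c$. Such triples already occur in \cite{Scott}. Duality turns the GG-triple $(a,b,c)$ into $(a,c,b)$.

The next lemma recasts, in new variables, a calculation from the proof of \cite[Theorem 2.6]{KSV}, where (ii) is also obtained.

\begin{lemma}\label{lem:key}
Let $(a,b,c)$ be a GG-triple.
\begin{enumerate}
\item[(i)] If $(b,c)$ is direct, then $a\inv ba=c\inv bc$.
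\item[(ii)] In any case, $bc\ne cb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $y=a\inv b$ and $z=a\inv c$. By Lemma \ref{lem:pairs}, $y=a\inv\circ b$ and $z=c\circ a\inv$. Thus \eqref{eqn:both} gives
\[
bc=b\circ c=(a\circ y)\circ(z\circ a)\in\{b\cdot a\inv ca,\ c\cdot a\inv ba\}\,.
\]
Since $a\inv ca\ne c$, we must have $bc=c\cdot a\inv ba$.

(ii) If $bc=cb$, then $(b,c)$ is direct, and (i) gives $a\inv ba=b$, which is false.
\end{proof}

\section{Proof of the Main Theorem}

As in \cite{KSV}, consider the sets
\begin{align*}
A&=\setof{a\in Q}{(a,x)\text{ is direct for all }x\in Q}\,,\\
B&=\setof{a\in Q}{(a,x)\text{ is reversed for all }x\in Q}\,.
\end{align*}
Theorem \ref{thm:main} asserts that $S\subseteq A$ or $S\subseteq B$.

\begin{lemma}\label{lem:generators}
The set $A\cup B$ contains all squares and all elements of $N(Q)$.
\end{lemma}
\begin{proof}
Let $a\notin A\cup B$. Then there is a GG-triple $(a,b,c)$, and by duality we may assume that $(b,c)$ is direct. By Lemma \ref{lem:key}(i), $a\inv ba=c\inv bc$.

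Suppose that $a=d^2$. By Lemma \ref{lem:pairs}, $(d,b,c)$ is also a GG-triple, so
\[
d\inv bd=c\inv bc=d^{-2}bd^2\,.
\]
Hence $b$ commutes with $d$, and therefore with $a$, a contradiction.

Suppose that $a\in N(Q)$, and write $c=wa$. By Lemma \ref{lem:pairs}, $(a,b,w)$ is also a GG-triple. But
\[
bw\cdot a=bc=c\cdot a\inv ba=wa\cdot a\inv ba=w\cdot ba=wb\cdot a\,,
\]
so $bw=wb$, contrary to Lemma \ref{lem:key}(ii).
\end{proof}

The first half of the following lemma is \cite[Lemma 2.4]{KSV}, and we prove it by nearly the same substitution.

\begin{lemma}\label{lem:nested}
The sets $A$ and $B$ are subloops of $Q$, and one of them contains the other.
\end{lemma}
\begin{proof}
We first observe:
\begin{equation}\label{eqn:shift}
\text{if $a\in A$ and $(x,y)$ is direct, then $(xa,y)$ is direct.}
\end{equation}
Indeed, $z=yx\inv$ equals $y\circ x\inv$ by Lemma \ref{lem:pairs}, so \eqref{eqn:both} gives
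\[
(xa)\circ y=(x\circ a)\circ(z\circ x)=xa\cdot zx=xa\cdot y\,.
\]
Now $A$ contains $1$, is closed under products by \eqref{eqn:shift}, and is closed under inverses by Lemma \ref{lem:pairs}. So $A$ is a subloop, and dually so is $B$.

Suppose that $a\in A\setminus B$ and $b\in B\setminus A$. The pair $(a,b)$ is both direct and reversed, so $ab=ba$. Choose $u$, $v$ such that $(a,u)$ is not reversed and $(b,v)$ is not direct. Since $ab\cdot a\inv=b$, it follows from \eqref{eqn:shift} that $(ab,v)$ is not direct. Dually, $(ab,u)$ is not reversed.

We now apply Lemma \ref{lem:key}(ii) three times. As $(ab,u,v)$ is a GG-triple, $uv\ne vu$, and by duality we may assume that $(u,v)$ is not reversed. Then $(v,u,b)$ is a GG-triple, so $ub\ne bu$, and the reversed pair $(u,b)$ is not direct. Then $(u,a,b)$ is a GG-triple, so $ab\ne ba$, a contradiction.
\end{proof}

By Lemma \ref{lem:nested}, $A\cup B$ is one of the subloops $A$, $B$. By Lemma \ref{lem:generators}, it contains the generators of $S$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:ksv}. \qed

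\section{Remarks}\label{sec:remarks}

The proof in \cite{KSV} rests on Proposition \ref{prp:scott}. After showing that $\varphi$ respects generated subloops, it applies that proposition to subgroups with two generators. It applies it again to three subgroups of the form $\sbl{n,x,y}$ with $n\in N(Q)$, which come from Moufang's theorem on associating triples. None of these steps is needed above. Lemma \ref{lem:key}(i) reduces the case analysis for squares in \cite[Theorem 2.7]{KSV}, which also compares first and second powers, to one line. The passage from $d^2n$ to $d$ in \cite[Lemma 3.1]{KSV} disappears, because Lemma \ref{lem:nested} lets us treat squares and nuclear elements separately.

Finally, the condition $S=Q$ is strictly weaker than the hypothesis of Theorem \ref{thm:ksv}.

\begin{example}
Let $O$ be the split octonion algebra over the field with two elements, with norm $q$ and nondegenerate polar form $f$. The elements of norm $1$ form a nonassociative simple Moufang loop $Q$ of order $120$ \cite{Paige}, so $N(Q)=1$. As $|Q|$ is even, $Q$ has involutions. Squaring on $Q$ is therefore not injective, and so not surjective.

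Each $x\in Q$ satisfies $x^2=f(x,1)x+1$. Thus $x^2=1$ if $f(x,1)=0$, while $x=x^4$ is a square if $f(x,1)=1$. Let $t$ be an involution. The equations $f(x,1)=f(x,t)=1$ define a $6$-dimensional affine subspace of $O$. If $q$ vanished on it, then $f$ would vanish on a $6$-dimensional subspace of the $8$-dimensional space $O$, which is impossible. So the equations have a solution $x\in Q$. Since $f(x\inv t,1)=f(t,x)=1$, the element $t=x\cdot x\inv t$ is a product of two squares. Hence $S=Q$.
\end{example}

For half-isomorphisms of this loop onto itself the conclusion is not new: Gagola and Giuliani obtained it for all finite simple Moufang loops, as reported in the introduction of \cite{Anjos1}.

\begin{thebibliography}{99}

\bibitem{Anjos1}
G. S. dos Anjos, \emph{Half-automorphism group of Chein loops}, arXiv:2002.06853.

\bibitem{Anjos2}
G. S. dos Anjos, \emph{Half-isomorphisms whose inverses are also half-isomorphisms}, arXiv:2007.06058.

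\bibitem{BGPR}
D. A. S. de Barros, A. Grishkov, R. M. Pires and M. Rasskazova, \emph{The half-automorphism group of code loops}, arXiv:2601.02355.

\bibitem{Bruck}
R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, Berlin, 1958.

\bibitem{GG1}
S. Gagola III and M. L. Merlini Giuliani, \emph{Half-isomorphisms of Moufang loops of odd order}, J. Algebra Appl. \textbf{11} (2012).

\bibitem{GG2}
S. Gagola III and M. L. Merlini Giuliani, \emph{On half-automorphisms of certain Moufang loops with even order}, J. Algebra \textbf{386} (2013), 131--141.

\bibitem{GA}
M. L. Merlini Giuliani and G. S. dos Anjos, \emph{Half-isomorphisms of automorphic loops}, arXiv:2203.06230.

\bibitem{GGRS}
A. Grishkov, M. L. Merlini Giuliani, M. Rasskazova and L. Sabinina, \emph{Half-isomorphisms of finite automorphic Moufang loops}, Comm. Algebra \textbf{44} (2016), 4252--4261.

\bibitem{JR}
N. Jacobson and C. E. Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.

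\bibitem{KSV}
M. Kinyon, I. Stuhl and P. Vojt\v{e}chovsk\'{y}, \emph{Half-isomorphisms of Moufang loops}, J. Algebra \textbf{450} (2016), 152--161; arXiv:1507.00168.

\bibitem{Moufang}
R. Moufang, \emph{Zur Struktur von Alternativk\"orpern}, Math. Ann. \textbf{110} (1935), 416--430.

\bibitem{Paige}
L. J. Paige, \emph{A class of simple Moufang loops}, Proc. Amer. Math. Soc. \textbf{7} (1956), 471--482.

\bibitem{Scott}
W. R. Scott, \emph{Half-homomorphisms of groups}, Proc. Amer. Math. Soc. \textbf{8} (1957), 1141--1144.

\end{thebibliography}

\end{document}
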